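\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}

\title{The min-entropy-variance inequality for discrete log-concave random variables via tail sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Aravinda's inequality $N_\infty(X)\geq 1+\Var(X)$ for log-concave random variables on the integers. The proof sums one elementary tail estimate on each side of the mode and completes a square. It also yields the sharper form due to Jakimiuk, Murawski, Nayar and S{\l}obodianiuk, together with its equality cases.
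\end{abstract}

\section{Introduction}
\label{intro}

A random variable $X$ with values in $\Z$ and probability mass function $p$ is called log-concave when its support is an interval of integers and
$$p^2(z)\geq p(z-1)\,p(z+1)\quad\text{for all } z\in\Z.$$
The binomial, Poisson and geometric laws are of this type, and so is any sum of finitely many independent log-concave variables; see \cite{SW} for background. The aim of this note is to derive the sharp comparison between min-entropy and variance for this class directly from the definition.

Let us fix notation. Write $M(X)=\max_z p(z)$. The R\'enyi entropy powers of order $1<\alpha<\infty$ and of order $\infty$ are
$$N_\alpha(X)=\Big(\sum_{z\in\Z}p(z)^\alpha\Big)^{-\frac{2}{\alpha-1}},\qquad N_\infty(X)=M(X)^{-2},$$
and $\frac12\log N_\infty(X)$ is the min-entropy.

Bobkov, Marsiglietti and Melbourne \cite{BMM} proved that $N_\infty(X)\geq\frac14+\Var(X)$ for log-concave $X$. Aravinda \cite[Theorem 1.4]{A} replaced $\frac14$ by the best constant $1$. Jakimiuk, Murawski, Nayar and S{\l}obodianiuk \cite{JMNS} then found a form that is exact for every geometric law, and Gaxiola, Melbourne, Pigno and Pollard \cite{GMPP} determined its equality cases. Our contribution is a new proof of these results, which we state together.

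\begin{theorem}
\label{main}
Every discrete log-concave random variable $X$ satisfies
\begin{equation}
\label{sharp}
\Var(X)\leq\frac{1-M(X)}{M(X)^2},
\end{equation}
and consequently
\begin{equation}
\label{ara}
N_\infty(X)\geq 1+\Var(X).
\end{equation}
Equality holds in \eqref{sharp} exactly when $X$ is geometric, up to translation and reflection. Inequality \eqref{ara} is asymptotically attained by geometric laws.
\end{theorem}

Here a geometric law is $p(k)=\theta(1-\theta)^k$, $k\geq0$, with $0<\theta\leq1$. The value $\theta=1$ gives a point mass.

The proofs in \cite{A,JMNS} use discrete degrees of freedom to reduce the problem to mass functions with at most two log-affine pieces, and then verify a polynomial inequality coefficient by coefficient. The shortest earlier proof that we know is the one in \cite{GMPP}. There, the intermediate value theorem provides a two-sided geometric law with the same mean and maximum as $X$. Crossing lemmas show that this law dominates $X$ in the convex order, and its variance is then computed and maximized over the remaining parameter. That method also gives a sharp fourth moment bound, which we do not consider. The proof below has no reduction to special laws, no comparison law and no optimization step. It quotes no earlier result, and it treats finite and infinite supports at once.

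Its ingredients are familiar. Our tail estimate \eqref{tail} is a case of the classical fact that a log-concave law has increasing hazard rate, and deducing moment bounds from this property goes back at least to Barlow, Marshall and Proschan \cite{BMP}. Schudy and Sviridenko \cite[Section 7.2]{SS} apply such bounds separately to the positive and negative parts of a log-concave variable. The two sides of the mode are also treated separately in \cite{BMM} and \cite{AAM}, in order to bound the second moment about the mode. The step that seems to be new is to bound the \emph{variance} of each side. The two bounds and the covariance term then add up to exactly the right-hand side of \eqref{sharp}.

As observed in \cite{A}, inequality \eqref{ara} leads to a discrete entropy power inequality for the quantity $\Delta_\alpha(X)=N_\alpha(X)-1$.

\begin{theorem}[\cite{A}]
\label{EPI}
If $X_1,\dots,X_n$ are independent and discrete log-concave, and $1<\alpha<\infty$, then
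$$\Delta_\alpha(X_1+\dots+X_n)\geq\frac{\alpha-1}{4(3\alpha-1)}\sum_{i=1}^n\Delta_\alpha(X_i).$$
\end{theorem}

The note is organized as follows. Section \ref{S2} contains the only lemma that we need. In Section \ref{S3} we recall how Theorem \ref{EPI} follows from Theorem \ref{main}, and then prove \eqref{sharp} and \eqref{ara}. The equality cases are read off in Section \ref{S4}.

\section{Tail sums on one side of a point}
\label{S2}

Write $X_+=\max(X,0)$ and $X_-=\max(-X,0)$.

\begin{lemma}
\label{key}
Let $X$ be discrete log-concave with $p(0)>0$, and set $r=\P(X>0)/p(0)$. Then
$$\E[X_+]\leq r\qquad\text{and}\qquad\Var(X_+)\leq r+r^2.$$
\end{lemma}

\begin{proof}
The ratio $p(i+1)/p(i)$ is non-increasing on the support. Multiplying $j$ consecutive ratios, starting from $k$ and from $0$ respectively, gives
$$p(k+j)\leq p(k)\,\frac{p(j)}{p(0)}\qquad\text{for } k\geq0,\ j\geq1$$
(there is nothing to prove if $p(k+j)=0$). Summing over $j\geq 1$, we get
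\begin{equation}
\label{tail}
\P(X>k)\leq r\,p(k)\qquad\text{for } k\geq0.
\end{equation}
Let $a=\E[X_+]$. Sum \eqref{tail} over $k$, first with weight $1$ and then with weight $2k+1$:
\begin{align}
a&=\sum_{k\geq0}\P(X>k)\leq r\,\P(X\geq0)\leq r,\label{first}\\
\E[X_+^2]&=\sum_{k\geq0}(2k+1)\,\P(X>k)\leq r\sum_{k\geq0}(2k+1)\,p(k)\leq r(2a+1).\notag
\end{align}
In particular both moments are finite, and
\begin{equation}
\label{square}
\Var(X_+)\leq r(2a+1)-a^2=r+r^2-(r-a)^2\leq r+r^2.
\end{equation}
\end{proof}

\section{The variance bound \& the entropy power inequality}
\label{S3}

We begin with the application, following \cite{A}. It relies on the next result, which plays no part in the proof of Theorem \ref{main}.

\begin{proposition}[\cite{BMM}]
\label{upper}
For $1<\alpha<\infty$ and any integer valued $X$ of finite variance, $\Delta_\alpha(X)\leq\frac{4(3\alpha-1)}{\alpha-1}\Var(X)$.
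\end{proposition}

\begin{proof}[Proof of Theorem \ref{EPI}]
The sum $S=X_1+\dots+X_n$ is log-concave. Also $N_\alpha\geq N_\infty$, because $\sum_z p(z)^\alpha\leq(\max p)^{\alpha-1}$ for any mass function $p$. Hence \eqref{ara} gives $\Delta_\alpha(S)\geq\Var(S)=\sum_i\Var(X_i)$, and it remains to apply Proposition \ref{upper} to each $X_i$.
\end{proof}

We turn to the main inequalities.

\begin{proof}[Proof of \eqref{sharp} and \eqref{ara}]
Translate $X$ so that $p(0)=M(X)=:M$, and set
$$r=\frac{\P(X>0)}{M},\qquad\ell=\frac{\P(X<0)}{M},\qquad\text{so that}\quad r+\ell+1=\frac1M.$$
We have $X=X_+-X_-$ and $X_+X_-=0$. Lemma \ref{key}, applied to $X$ and to $-X$, therefore gives
\begin{equation}
\label{split}
\begin{aligned}
\Var(X)&=\Var(X_+)+\Var(X_-)+2\,\E[X_+]\,\E[X_-]\\
&\leq(r+r^2)+(\ell+\ell^2)+2r\ell\\
&=(r+\ell)(r+\ell+1)=\frac{1-M}{M^2}.
\end{aligned}
\end{equation}
This is \eqref{sharp}. Since $M\leq1$, it follows that $1+\Var(X)\leq M^{-1}+\Var(X)\leq M^{-2}=N_\infty(X)$.
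\end{proof}

\begin{remark}
The same lines prove the known continuous bound $\|f\|_\infty^2\Var(X)\leq1$ for a log-concave density $f$ on $\mathbb{R}$ \cite{F,BC}. Suppose $f(0)>0$ and define $r$ and $\ell$ with $f(0)$ in place of $M$. Then $\P(X>x)\leq rf(x)$ for $x\geq0$. Integrating with weights $1$ and $2x$ gives $\E[X_+]\leq r$ and $\E[X_+^2]\leq2r\,\E[X_+]$, so $\Var(X_+)\leq r^2$. Hence $\Var(X)\leq(r+\ell)^2=f(0)^{-2}$, and by translation any point where $f>0$ may play the role of $0$.
\end{remark}

\section{The extremal distributions}
\label{S4}

A geometric law with parameter $\theta$ has $M(X)=\theta$ and $\Var(X)=(1-\theta)/\theta^2$, so it gives equality in \eqref{sharp}. It also has $(1+\Var(X))/N_\infty(X)=1-\theta(1-\theta)$, which tends to $1$ at both ends of the parameter range. Thus \eqref{ara} is asymptotically attained.

Conversely, suppose that equality holds in \eqref{split}. If $r=\ell=0$, then $X$ is constant. Otherwise, after a reflection, we may assume $r>0$. Equality in \eqref{split} requires $\Var(X_+)=r+r^2$, so $a=r$ by \eqref{square}. Now \eqref{first} forces $\P(X\geq0)=1$, and also $\P(X>k)=r\,p(k)$ for every $k\geq0$. Subtracting these identities for $k$ and $k+1$ gives
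$$p(k+1)=\frac{r}{1+r}\,p(k)\qquad\text{for } k\geq0.$$
Hence $X$ is geometric, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
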